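\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}

\DeclareMathOperator{\arb}{arb}
\DeclareMathOperator{\allarb}{allarb}
\DeclareMathOperator{\minarb}{minarb}
\DeclareMathOperator{\maxarb}{maxarb}
\DeclareMathOperator{\maxallarb}{maxallarb}
\DeclareMathOperator{\spt}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mc}{mc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\underline{1}}

\begin{document}

\title[Extremal number of arborescences in arbitrary graphs]{Extremal number of arborescences in arbitrary graphs: sharp bounds and hardness}
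\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of arborescences of the Eulerian orientations of an arbitrary graph. Let $G$ be a connected simple Eulerian graph with $n$ vertices and $\spt(G)$ spanning trees, and let $t=2\sum_{uv\in E}1/(d(u)d(v))$. We prove that every Eulerian orientation $O$ of $G$ satisfies
$$e^{t/9}\leq \frac{2^{n-1}\arb(O)}{\spt(G)}\leq e^{84t}.$$
In particular, if $G$ is $d$-regular, then any Eulerian orientation is within a factor $e^{84n/d}$ of both the minimum and the maximum.

We also prove that efficient algorithms can improve only the constant $84$. There is an absolute constant $c>0$ such that, for every even $d\geq 4$, it is NP-hard to approximate either extremum within a factor $e^{cn/d}$ on simple $d$-regular graphs. The same hardness holds for the maximum number of arborescences over all orientations. So, unless $\mathrm{P}=\mathrm{NP}$, the extremal problems of Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz have no efficient general solution.
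\end{abstract}

\maketitle

\section{Introduction}

Let $r$ be a vertex of a digraph $O$. An arborescence rooted at $r$ is a spanning tree all of whose edges point towards $r$. We write $\arb(O,r)$ for the number of these, and $\allarb(O)$ for the sum of $\arb(O,r)$ over all roots. If $O$ is Eulerian, then by the BEST theorem \cite{BEST} the number $\arb(O,r)$ is the same for all $r$, and it equals the number of Eulerian tours up to a factor depending only on the degrees. In this case we write $\arb(O)$.

Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz \cite{BCMTTT} posed the following two problems.

\begin{Prob}\label{prob:eulerian}
For an Eulerian graph $G$, find the Eulerian orientations with the fewest and with the most arborescences.
\end{Prob}

\begin{Prob}\label{prob:all}
For a graph $G$, find the orientations for which $\allarb$ is extremal.
\end{Prob}

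We denote the two extremal values in Problem~\ref{prob:eulerian} by $\minarb(G)$ and $\maxarb(G)$, and the maximum in Problem~\ref{prob:all} by $\maxallarb(G)$. The minimum in Problem~\ref{prob:all} is $0$ as soon as $G$ has two non-adjacent vertices.

The known solutions concern special families. In \cite{BCMTTT} the value $\minarb(G)$ is determined for complete graphs, complete bipartite graphs and graphs with even edge multiplicities, and $\maxarb(K_n)$ is determined when a Hadamard tournament of order $n$ exists. Liu and Xu \cite{LX} proved two conjectures from \cite{BCMTTT}: alternating orientations are minimizers for plane graphs, and the maximizers of $\allarb$ on $K_n$ are Eulerian for odd $n$. They also obtained sharp upper bounds for complete bipartite graphs.

Gilman \cite[Question~1.1]{Gilman} asked how large the ratio $\maxarb(G)/\minarb(G)$ can be. It is bounded for $K_n$ \cite{BCMTTT}. Gilman showed that it is also bounded for $K_{n,m}$ and for $K_n\square K_m$ with $m$ fixed, and that it is exponentially large for certain circulant graphs. In this paper we treat these questions for arbitrary graphs.

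\subsection{Results.}
Let $\spt(G)$ be the number of spanning trees of $G$. For an Eulerian orientation $O$ of a connected graph $G$ on $n$ vertices put
$$\rho(O)=\frac{2^{n-1}\arb(O)}{\spt(G)}.$$
Every arborescence is a spanning tree, so $\rho(O)\leq 2^{n-1}$, and it is proved in \cite{BCMTTT} that $\rho(O)\geq 1$. Our first result locates $\rho(O)$ in this range by means of the following parameter.

\begin{Def}
If $G$ has $m(u,v)$ edges between $u$ and $v$, and the degree of $u$ is $d(u)$, then let
$$t(G)=\sum_{(u,v)\in V\times V}\frac{m(u,v)^2}{d(u)d(v)}.$$
\end{Def}

For a simple graph, $t(G)$ is twice the Randi\'c index $\sum_{uv\in E}1/(d(u)d(v))$. It is then at most $n/\delta$, where $\delta$ is the minimum degree, with equality for regular graphs.

\begin{Th}\label{thm:bounds}
Let $O$ be an Eulerian orientation of a connected loopless multigraph $G$ on $n\geq 2$ vertices. Then
$$\arb(O)\leq e^{84\,t(G)}\,\frac{\spt(G)}{2^{n-1}}.$$
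If $G$ is simple, then also
$$\arb(O)\geq e^{t(G)/9}\,\frac{\spt(G)}{2^{n-1}}.$$
\end{Th}

Thus, for \emph{every} simple graph and \emph{every} Eulerian orientation, $\log\rho(O)$ is determined up to a constant factor by the degrees at the ends of the edges. No regularity or expansion is assumed. The theorem accounts for the examples above, since $t(K_n)=n/(n-1)$ and $t(K_{n,m})=2$, while $t(G)$ is linear in the number of vertices if the degrees are bounded. For $K_n\square K_m$ it gives $\rho(O)=e^{\Theta(\min(n,m))}$ for all $n,m\geq 2$ of equal parity.

The upper bound is the main point. It does not follow from the trivial estimate of $\arb(O)$ by the product of the out-degrees. Indeed, there are $d$-regular graphs for which $d^n/\spt(G)=e^{\Theta(n\log d/d)}$, see Alon \cite{Alon}.

The following corollary answers Gilman's question in terms of the minimum degree, up to the constant in the exponent.

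\begin{Cor}\label{cor:ratio}
Every connected simple Eulerian graph with $n\geq 2$ vertices and minimum degree $\delta$ satisfies
$$\frac{\maxarb(G)}{\minarb(G)}\leq e^{84n/\delta}.$$
For every even $d\geq 4$ there are infinitely many connected simple $d$-regular graphs for which this ratio is at least $e^{0.03n/d}$.
\end{Cor}

In particular, the ratio is bounded by a constant for all graphs with $\delta\geq \alpha n$, where $\alpha>0$ is fixed.

We say that an algorithm approximates a positive quantity $X$ within a factor $f$ if it outputs a number between $X/f$ and $fX$. By Theorem~\ref{thm:bounds}, the determinant $\spt(G)/2^{n-1}$ approximates both $\minarb(G)$ and $\maxarb(G)$ within a factor $e^{84n/d}$ on simple $d$-regular graphs. Our second result shows that this is best possible apart from the constant.

\begin{Th}\label{thm:hardness}
There is an absolute constant $c>0$ such that the following holds for every even $d\geq 4$. Unless $\mathrm{P}=\mathrm{NP}$, none of the quantities
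$$\minarb(G),\qquad \maxarb(G),\qquad \maxallarb(G)$$
can be approximated in polynomial time within a factor $e^{cn/d}$ on connected simple $d$-regular graphs $G$ with $n$ vertices.
\end{Th}

The number of arborescences of a given orientation can be computed in polynomial time. So it is equally hard to find an orientation within this factor of the optimum. Hence the explicit extremal orientations of \cite{BCMTTT,LX} cannot be special cases of an efficient general rule, unless $\mathrm{P}=\mathrm{NP}$. For Problem~\ref{prob:eulerian}, the two theorems together show that the best approximation factor achievable in polynomial time is $e^{\Theta(n/d)}$, and that an arbitrary Eulerian orientation achieves it.

\subsection{A geometric consequence}
Problem~\ref{prob:eulerian} arose from the study of symmetric edge polytopes. If $G$ is Eulerian, then the facets of the symmetric edge polytope of its cographic matroid correspond to the Eulerian orientations $O$ of $G$, and the facet of $O$ has normalized volume $\arb(O)$; see \cite{KT} and \cite[Section~1.2]{BCMTTT}. Theorem~\ref{thm:bounds} therefore gives the volume of every facet up to a factor $e^{O(t(G))}$. Theorem~\ref{thm:hardness} shows that finding a smallest or a largest facet is NP-hard, even up to a factor exponential in the dimension.

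\bigskip
\noindent\textbf{The paper is organized as follows.}
Section~\ref{sect:prelim} collects the determinant inequalities that we need. Theorem~\ref{thm:bounds} is proved in Section~\ref{sect:bounds}. Theorem~\ref{thm:hardness} and Corollary~\ref{cor:ratio} are proved in Section~\ref{sect:hardness}. The last section contains some open problems.

\section{Preliminaries}\label{sect:prelim}

\noindent\textbf{Notation.}
For a loopless multigraph $G=(V,E)$, let $A$ be the adjacency matrix, $D$ the diagonal matrix of the degrees, and $L=D-A$ the Laplacian matrix. For an orientation $O$, let $A(O)$ be its adjacency matrix and $M=A(O)-A(O)^T$. Let $L(O)$ be the diagonal matrix of the out-degrees minus $A(O)$. If $O$ is Eulerian, then
$$M\one=0\qquad\text{and}\qquad 2L(O)=L-M.$$
For a matrix $X$, the submatrix with rows in $S$ and columns in $T$ is $X_{S,T}$, and $X_{\overline S}$ is obtained by deleting the rows and columns in $S$. The operator, Frobenius and trace norms are $\|X\|$, $\|X\|_F$ and $\|X\|_1$. We use the standard inequalities $\|XY\|_1\leq\|X\|_F\|Y\|_F$ and $\|XY\|_1\leq\|X\|\,\|Y\|_1$. The empty matrix has determinant $1$.

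\bigskip
By the Matrix-Tree theorems of Kirchhoff and Tutte \cite{Tutte},
$$\spt(G)=\det L_{\overline r}\qquad\text{and}\qquad \arb(O,r)=\det L(O)_{\overline r}.$$
More generally, let $S$ be a non-empty set of vertices. Contracting $S$, we see that $\det L(O)_{\overline S}$ is the number of ways to select one outgoing edge at each vertex outside $S$ without creating a cycle.

The following inequality is \cite[Theorem~7.8.19]{HJ}.

\begin{Lemma}[Ostrowski and Taussky]\label{lem:OT}
If $X$ is a real square matrix and $(X+X^T)/2$ is positive definite, then $\det X\geq\det\big((X+X^T)/2\big)$.
\end{Lemma}

Let $K$ be a real skew-symmetric matrix with singular values $\sigma_i$. Recall that the principal minors of $K$ are non-negative, that $\|(I+K)^{-1}\|\leq 1$, and that
\begin{equation}\label{eq:skew}
\det(I-K)=\det(I+K)=\prod_i(1+\sigma_i^2)^{1/2}\leq \exp\left(\tfrac12\|K\|_F^2\right).
\end{equation}

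\begin{Lemma}\label{lem:perturb}
Let $K$ be a real skew-symmetric $p\times p$ matrix.\\
(i) If $B$ is a real $p\times p$ matrix of rank at most $s$, where $s\geq 1$, then
$$|\det(I+K+B)|\leq \det(I+K)\left(1+\|B\|_1/s\right)^s.$$
(ii) If $T$ is a real $p\times k$ matrix, where $k\geq 1$, then
$$\det(I+T^TKT)\leq\det(I+K)\left(1+\|T\|_F^2/k\right)^k.$$
\end{Lemma}

\begin{proof}
(i) The matrix $C=(I+K)^{-1}B$ has rank at most $s$, and $\|C\|_1\leq\|B\|_1$. By Weyl's inequality, $|\det(I+C)|\leq\prod_i(1+\sigma_i(C))$. Now apply the inequality of arithmetic and geometric means.

(ii) We have $\det(I+T^TKT)=\det(I+TT^TK)$. After an orthogonal change of basis we may assume that $TT^T$ is diagonal, with entries $q_i\geq0$. Then
$$\det(I+TT^TK)=\sum_{S}\det(K_{S,S})\prod_{i\in S}q_i\leq \det(I+K)\prod_i(1+q_i).$$
At most $k$ of the $q_i$ are non-zero, and their sum is $\|T\|_F^2$.
\end{proof}

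\begin{Lemma}\label{lem:basis}
Let $O$ be an Eulerian orientation of a connected multigraph on $n$ vertices. Suppose that $\varphi_1,\dots,\varphi_{n-1}\in\R^V$ satisfy $\varphi_i^TL\varphi_j=\delta_{ij}$, and let $K_{ij}=\varphi_i^TM\varphi_j$. Then $\rho(O)=\det(I+K)$.
\end{Lemma}

\begin{proof}
Since $L\one=M\one=0$, we may add constants to the $\varphi_i$ and assume that they vanish at a vertex $r$. Let $F$ be the square matrix whose columns are their restrictions to $V\setminus\{r\}$. Then $F^TL_{\overline r}F=I$ and $F^TM_{\overline r}F=K$. Hence
$$\rho(O)=\frac{\det(L_{\overline r}-M_{\overline r})}{\det L_{\overline r}}=\det(I-K)=\det(I+K).\qedhere$$
\end{proof}

\section{General bounds}\label{sect:bounds}

In this section we prove Theorem~\ref{thm:bounds}. Write $t=t(G)$, and put
$$\mathcal A=D^{-1/2}AD^{-1/2}\qquad\text{and}\qquad \mathcal M=D^{-1/2}MD^{-1/2}.$$
Since $|\mathcal M_{uv}|\leq \mathcal A_{uv}$ for all $u,v$, we have
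$$\|\mathcal M\|\leq\|\mathcal A\|=1\qquad\text{and}\qquad\|\mathcal M\|_F^2\leq\|\mathcal A\|_F^2=t.$$
If $G$ is simple, then $\|\mathcal M\|_F^2=t$.

Let $\psi_1,\dots,\psi_n$ be an orthonormal eigenbasis of $I-\mathcal A$ with eigenvalues $0<\lambda_1\leq\dots\leq\lambda_{n-1}\leq 2$ and $\lambda_n=0$. The vector $\psi_n$ is proportional to $D^{1/2}\one$, so $\mathcal M\psi_n=0$. Hence the skew-symmetric matrix $\mathcal N=(\psi_i^T\mathcal M\psi_j)_{i,j<n}$ has the same non-zero singular values as $\mathcal M$. We apply Lemma~\ref{lem:basis} to the functions $\varphi_i=\lambda_i^{-1/2}D^{-1/2}\psi_i$, and obtain
\begin{equation}\label{eq:K}
\rho(O)=\det(I+K),\qquad K_{ij}=\frac{\mathcal N_{ij}}{\sqrt{\lambda_i\lambda_j}}.
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bounds}]
Let $G$ be simple. The singular values $\sigma_i$ of $\mathcal N$ lie in $[0,1]$, and their squares sum to $t$. We use $\lambda_i\leq2$, and the inequality $1+x/4\geq(5/4)^x$ for $0\leq x\leq 1$. These give
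$$\rho(O)=\sum_S\frac{\det \mathcal N_{S,S}}{\prod_{i\in S}\lambda_i}\geq\det\left(I+\tfrac12\mathcal N\right)=\prod_i\left(1+\frac{\sigma_i^2}{4}\right)^{1/2}\geq\left(\frac54\right)^{t/2}\geq e^{t/9}.\qedhere$$
\end{proof}

\subsection{A clustering lemma}
The difficulty in the upper bound is that some of the $\lambda_i$ in \eqref{eq:K} may be very small. We will round the corresponding eigenfunctions to functions on a quotient of $G$ with only $O(t)$ vertices. On this quotient we can afford the trivial bound on $\rho$. The next lemma provides the quotient.

Clustering vertices by their first eigenfunctions is a familiar technique, see for instance \cite{LOT}. The greedy choice of disjoint balls below is the filtering method from facility location, see \cite{CGTS}.

\begin{Lemma}\label{lem:cluster}
Let $\Phi:V\to\R^k$ be any map, and let $\mathcal E=\sum_{uv\in E}|\Phi(u)-\Phi(v)|^2$. There is a non-empty set $S\subseteq V$ with $|S|\leq 8t$ such that
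$$\sum_{v\in V}d(v)\min_{s\in S}|\Phi(v)-\Phi(s)|^2\leq 640\,\mathcal E.$$
\end{Lemma}

\begin{proof}
Put $p(u,v)=m(u,v)/d(u)$, and
$$q(w)=\sum_up(w,u)|\Phi(w)-\Phi(u)|^2,\qquad \mu(u)=\sum_xp(u,x)p(x,u).$$
Then $\sum_wd(w)q(w)=2\mathcal E$ and $\sum_u\mu(u)=t$.

Give each two-step walk $(w,u,x)$ the weight
$$\pi(w,u,x)=d(w)p(w,u)p(u,x)=\frac{m(w,u)m(u,x)}{d(u)}.$$
A walk and its reverse have the same weight, and the walks starting at $w$ have total weight $d(w)$. Call the walk \emph{light} if $p(w,u)\leq p(x,u)$, and \emph{heavy} otherwise. The reverse of a heavy walk is light. Call a vertex $w$ \emph{good} if the light walks starting at $w$ have total weight at least $d(w)/4$, and \emph{bad} otherwise. Light walks carry at least half of the total weight, so there is a good vertex.

For a good vertex $w$ let $B_w=\{u:|\Phi(u)-\Phi(w)|^2\leq 8q(w)\}$. By Markov's inequality, $\sum_{u\notin B_w}p(w,u)\leq 1/8$. Therefore
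$$\sum_{u\in B_w}\mu(u)\geq\sum_{\substack{(w,u,x)\text{ light}\\ u\in B_w}}p(u,x)p(w,u)\geq\frac14-\frac18=\frac18.$$
Go through the good vertices in non-decreasing order of $q$. Put $w$ into $S$ if $B_w$ is disjoint from the sets $B_s$ of the vertices $s$ already in $S$. By the last inequality, $|S|\leq 8t$.

Let $h(v)=\min_{s\in S}|\Phi(v)-\Phi(s)|$. Let $H_{\rm good}$ and $H_{\rm bad}$ be the sums of $d(v)h(v)^2$ over the good and the bad vertices, respectively. If $w$ is good, then $B_w$ meets $B_s$ for some $s\in S$ with $q(s)\leq q(w)$. So $h(w)^2\leq 32q(w)$, and hence $H_{\rm good}\leq 64\mathcal E$.

For every walk $(w,u,x)$ the triangle inequality gives
$$h(w)^2\leq 4|\Phi(w)-\Phi(u)|^2+4|\Phi(u)-\Phi(x)|^2+2h(x)^2.$$
Multiply this by $\pi(w,u,x)$ and sum over the heavy walks. The left-hand side is at least $\frac34H_{\rm bad}$. The first two terms on the right contribute at most $8\mathcal E$ each. The heavy walks ending at $x$ are reverses of light walks starting at $x$. So their total weight is at most $d(x)/4$ if $x$ is bad, and at most $d(x)$ if $x$ is good. We get
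$$\tfrac34H_{\rm bad}\leq 16\mathcal E+\tfrac12H_{\rm bad}+2H_{\rm good}.$$
Thus $H_{\rm bad}\leq 576\mathcal E$, and $H_{\rm good}+H_{\rm bad}\leq 640\mathcal E$.
\end{proof}

\subsection{The upper bound}
We split $K$ into blocks according to the size of the eigenvalues. Gilman \cite{Gilman} used such a splitting for $K_n\square K_m$, where the eigenspaces are explicit.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bounds}]
Let $k$ be the number of indices $i<n$ with $\lambda_i\leq 1/2$. Since $t=\sum_{i=1}^n(1-\lambda_i)^2$, we have $k\leq 4t$. Write
$$K=\begin{pmatrix}K_{11}&-K_{21}^T\\K_{21}&K_{22}\end{pmatrix},$$
where $K_{11}$ has size $k\times k$. By \eqref{eq:K} we have $\|K_{22}\|_F^2\leq 4t$, so \eqref{eq:skew} gives
\begin{equation}\label{eq:high}
\det(I+K_{22})\leq e^{2t}.
\end{equation}
This finishes the proof if $k=0$, so assume that $k\geq1$.

\medskip
\noindent\emph{The off-diagonal blocks.}
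Let $g\in\R^V$. Since $M\one=0$, we have $(Mg)_u=\sum_vM_{uv}(g_v-g_u)$. By the Cauchy--Schwarz inequality, $(Mg)_u^2\leq d(u)\sum_vm(u,v)(g_u-g_v)^2$. Hence
\begin{equation}\label{eq:Mg}
|D^{-1/2}Mg|^2\leq 2\,g^TLg.
\end{equation}
Take $f=\sum_{i>k}a_i\varphi_i$ and $g=\sum_{j\leq k}b_j\varphi_j$. Then $|D^{1/2}f|^2=\sum_{i>k}a_i^2/\lambda_i\leq 2|a|^2$ and $g^TLg=|b|^2$. So \eqref{eq:Mg} gives $|a^TK_{21}b|=|f^TMg|\leq 2|a||b|$. As $K_{21}$ has $k$ columns, it follows that
\begin{equation}\label{eq:mixed}
\|K_{21}\|_1\leq 2k.
\end{equation}

\medskip
\noindent\emph{Rounding the first block.}
Let $F$ be the $n\times k$ matrix with columns $\varphi_1,\dots,\varphi_k$, so that $K_{11}=F^TMF$. Let $\Phi(v)$ be the row of $F$ at the vertex $v$. We apply Lemma~\ref{lem:cluster}, where now $\mathcal E=\tr(F^TLF)=k$. For each $v$ choose $v^*\in S$ minimizing $|\Phi(v)-\Phi(v^*)|$. Let $X$ be the matrix with rows $\Phi(v^*)$, and let $Y=F-X$. Then
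$$\|D^{1/2}Y\|_F^2\leq 640k,$$
and \eqref{eq:Mg} gives $\|D^{-1/2}MF\|_F^2\leq 2k$. Put $\widetilde K=X^TMX$. We have
$$K_{11}-\widetilde K=Y^TMF+F^TMY-Y^TMY.$$
Each of the first two terms has trace norm at most $\sqrt{640k}\sqrt{2k}\leq 36k$. The third has trace norm at most $\|\mathcal M\|\,\|D^{1/2}Y\|_F^2\leq 640k$. Together with \eqref{eq:mixed}, this shows that the matrix
$$B=K-\begin{pmatrix}\widetilde K&0\\0&K_{22}\end{pmatrix}$$
satisfies $\|B\|_1\leq 716k$. All non-zero entries of $B$ lie in the first $k$ rows or the first $k$ columns, so its rank is at most $2k$. By Lemma~\ref{lem:perturb}(i) and \eqref{eq:high},
\begin{equation}\label{eq:reduce}
\rho(O)\leq 359^{2k}\,e^{2t}\det(I+\widetilde K).
\end{equation}

\medskip
\noindent\emph{The quotient.}
Identify two vertices $u$ and $v$ whenever $u^*=v^*$, and delete the loops. We obtain an Eulerian orientation $O'$ of a connected multigraph $G'$ with $n'\leq 8t$ vertices. Choose functions $\varphi'_1,\dots,\varphi'_{n'-1}$ and a matrix $K'$ for $O'$ as in Lemma~\ref{lem:basis}. The trivial bound on $\rho$ gives
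$$\det(I+K')=\rho(O')\leq 2^{n'-1}\leq 2^{8t}.$$
The $j$-th column of $X$ is a function on $G'$, so up to an additive constant it has the form $\sum_iT_{ij}\varphi_i'$. On such functions, the bilinear forms of $L$ and $M$ agree with the corresponding forms of $G'$ and $O'$. Therefore
$$\widetilde K=T^TK'T\qquad\text{and}\qquad X^TLX=T^TT.$$
Since $2D-L$ is positive semidefinite,
$$\|T\|_F=\|L^{1/2}X\|_F\leq\|L^{1/2}F\|_F+\|L^{1/2}Y\|_F\leq\sqrt k+\sqrt{1280k}\leq 37\sqrt k.$$
Lemma~\ref{lem:perturb}(ii) now gives $\det(I+\widetilde K)\leq 2^{8t}\,1370^k$. We substitute this into \eqref{eq:reduce}. Since $359^2\cdot1370<e^{19}$ and $k\leq4t$, we obtain
$$\log\rho(O)\leq 19k+2t+8t\log 2\leq 84t.\qedhere$$
\end{proof}

\begin{Rem}
The proof of the upper bound does not use that the edge multiplicities are integers. It applies to every connected loopless digraph with non-negative real weights in which the incoming and outgoing weights agree at each vertex. For the reduced Laplacians of such digraphs it is a converse of Lemma~\ref{lem:OT}: the two sides of that inequality differ by a factor of at most $e^{84t}$.
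\end{Rem}

\section{Hardness}\label{sect:hardness}

In this section we prove Theorem~\ref{thm:hardness} and Corollary~\ref{cor:ratio}. We start from two known results. The first is due to Alimonti and Kann \cite{AK}. Let $\mc(\Gamma)$ be the maximum size of a cut of $\Gamma$.

\begin{Th}\label{thm:maxcut}
There is a $\gamma>0$ such that it is NP-hard to approximate $\mc(\Gamma)$ within an additive error $\gamma p$ on simple graphs $\Gamma$ with $p$ vertices and maximum degree at most $3$.
\end{Th}

\begin{Th}\label{thm:nae}
There are constants $\eta>0$ and $Q$ with the following property. Consider a list of $m$ triples of Boolean variables, in which each variable occurs at most $Q$ times and may be repeated within a triple. It is NP-hard to distinguish between the following two cases.\\
(Yes) Some assignment is non-constant on every triple.\\
(No) Every assignment is constant on at least $\eta m$ triples.
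\end{Th}

Without the bound $Q$, this is the hardness of satisfiable instances of set splitting, see Guruswami \cite{Guruswami}. The bound on the occurrences comes from the expander replacement of Papadimitriou and Yannakakis \cite{PY}. Here an equation $x=y$ is expressed by the triples $(x,x,z)$ and $(y,y,z)$ with a new variable $z$. In both theorems we may treat the components of an instance separately, so we assume that the instances are connected.

\subsection{From small degrees to $4$-regular graphs}
Our first aim is to replace $\arb(O)$ by a quantity that is easier to control.

\begin{Def}
A \emph{piece} is a connected simple graph $H$ of maximum degree at most $4$ that is not $4$-regular. We attach $4-d_H(v)$ half-edges, called \emph{stubs}, to each vertex $v$. An orientation $\sigma$ of $H$ is \emph{admissible} if all its in-degrees and out-degrees are at most $2$. In this case we put
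$$z(\sigma)=\det\left(I-\tfrac12A(\sigma)\right).$$
\end{Def}

An admissible orientation can be extended to the stubs so that all in-degrees and out-degrees equal $2$. Reversing all edges does not change $z(\sigma)$, and $z(\sigma)=1$ if $\sigma$ is acyclic.

\begin{Prop}\label{prop:wiring}
Fix $\varepsilon>0$. Given a piece $H$ on $N$ vertices, one can construct in polynomial time a connected simple $4$-regular graph $G$ on $n=bN$ vertices, where $b\geq1/\varepsilon$, by adding edges between $b$ disjoint copies of $H$. This graph has the following properties.\\
(i) If an Eulerian orientation $O$ of $G$ induces the orientations $\sigma_1,\dots,\sigma_b$ on the copies, then these are admissible, and
$$\Big|\log\arb(O)-n\log2-\sum_{i=1}^b\log z(\sigma_i)\Big|\leq\varepsilon n.$$
(ii) For every admissible $\sigma$ there is an Eulerian orientation of $G$ that induces $\sigma$ or its reverse on each copy.
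\end{Prop}

The idea is that long cycles have little effect on the number of arborescences. For spanning trees this goes back to McKay \cite{McKay} and Lyons \cite{Lyons}. We derive it from the following estimate.

\begin{Lemma}\label{lem:forests}
Let $O$ be an Eulerian orientation of a connected graph on $n$ vertices, and let $S$ be a set of $s\geq1$ vertices. Then $\det L(O)_{\overline S}\leq (4n/s)^s\arb(O)$.
\end{Lemma}

\begin{proof}
We may assume that $s\geq2$. Fix $r\in S$, and put $U=S\setminus\{r\}$ and $\Lambda=L(O)_{\overline r}$. The symmetric part of $\Lambda$ is the positive definite matrix $\Lambda_0=\frac12L_{\overline r}$. Let
$$\Sigma=\big((\Lambda^{-1})_{U,U}\big)^{-1}\qquad\text{and}\qquad\Sigma_0=\big((\Lambda_0^{-1})_{U,U}\big)^{-1}.$$
Given $x\in\R^U$, extend $\Sigma x$ by zeros to a vector $\xi$, and let $y=\Lambda^{-1}\xi$. The restriction of $y$ to $U$ is $x$, so
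$$x^T\Sigma x=y^T\Lambda y=y^T\Lambda_0y\geq x^T\Sigma_0x.$$
The last step holds because $x^T\Sigma_0x$ is the minimum of the quadratic form of $\Lambda_0$ over the extensions of $x$. Lemma~\ref{lem:OT} now gives $\det\Sigma\geq\det\Sigma_0$. By Jacobi's identity for complementary minors,
$$\frac{\det L(O)_{\overline S}}{\arb(O)}=\frac1{\det\Sigma}\leq\frac1{\det\Sigma_0}=2^{s-1}\det\big((L_{\overline r}^{-1})_{U,U}\big).$$

The last determinant is the Gram determinant of the standard basis vectors $e_v$, $v\in U$, for the inner product $L_{\overline r}^{-1}$. List $S$ as $r=v_1,\dots,v_s$ in the order of first visits of a walk around a spanning tree, and put $e_r=0$. The Gram determinant does not change if we pass to the vectors $e_{v_{i+1}}-e_{v_i}$. The squared length of such a vector is the effective resistance between $v_i$ and $v_{i+1}$, which is at most their distance. These distances sum to at most $2n$. By Hadamard's inequality and the inequality of arithmetic and geometric means, the Gram determinant is at most $(2n/(s-1))^{s-1}$. Finally, the function $(4n/x)^x$ is increasing for $0<x\leq n$.
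\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wiring}]
Choose an integer $g\geq\max(3,1/\varepsilon)$ with $\log(8eg^3)\leq\varepsilon g$. The number of stubs of $H$ is positive and even. Color the stubs greedily so that distinct stubs of the same color belong to vertices at distance at least $g$. We can do this using exactly $q$ colors, for some $2\leq q\leq4^{g+1}$.

The free product of $q$ groups of order $2$ is residually finite. So it has a finite quotient in which no non-empty reduced word of length less than $g$ is trivial, and in which the parity of a word is well defined. The Cayley graph $W$ of this quotient is connected and bipartite, it has girth at least $g$, and each vertex lies on exactly one edge of each of the $q$ colors. It has $b\geq g$ vertices, and it depends only on $g$ and $q$.

Take a copy $H_w$ of $H$ for each vertex $w$ of $W$. For each edge $ww'$ of $W$ and each stub of $H$ of the same color, join the copies of this stub in $H_w$ and $H_{w'}$ to form a \emph{connecting edge}. The resulting graph $G$ is connected, simple and $4$-regular. To obtain (ii), extend $\sigma$ to the stubs. Use this orientation on one class of the bipartition of $W$, and its reverse on the other.

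We claim that every cycle of $G$ that is not contained in one copy has length at least $g$. Its connecting edges project to a closed walk in $W$. If no two cyclically consecutive steps of this walk use the same edge, then the walk has length at least $g$. Otherwise the cycle enters and leaves some copy through two distinct stubs of the same color, and it has at least $g$ edges between them. This proves the claim.

Now let $O$ be an Eulerian orientation of $G$. Its restrictions to the copies are clearly admissible. By the Matrix-Tree theorem, $2^Nz(\sigma_i)$ counts the ways to select an outgoing edge of $O$ at each vertex of the $i$-th copy without creating a cycle inside this copy. An arborescence gives such a selection in each copy that does not contain the root. In particular, $2^Nz(\sigma_i)\geq1$ for all $i$. Put $Z=2^n\prod_iz(\sigma_i)$. In the copy containing the root there are at most $2^N$ choices, so
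$$\arb(O)\leq 2^NZ\leq e^{\varepsilon n}Z.$$

Conversely, $Z$ counts the selections of an outgoing edge at every vertex of $G$ that create no cycle inside a copy. The cycles of such a selection are disjoint. There is at least one of them, and by the claim there are at most $n/g$. Choose one vertex on each cycle, and let $S$ be the set of these vertices. If we forget the edges selected at $S$, then we get one of the selections counted by $\det L(O)_{\overline S}$. By Lemma~\ref{lem:forests},
$$Z\leq\arb(O)\sum_{1\leq s\leq n/g}\binom ns2^s\left(\frac{4n}{s}\right)^s\leq\arb(O)\sum_{1\leq s\leq n/g}\left(\frac{8en^2}{s^2}\right)^s\leq\arb(O)\,n\,(8eg^2)^{n/g}.$$
Since $n\geq g\geq3$, we have $n\leq g^{n/g}$. Hence $Z\leq e^{\varepsilon n}\arb(O)$.
\end{proof}

\subsection{The maximum}
The next reduction exploits that it is hard to find acyclic orientations with degree constraints. For the decision problem this was shown by Kir\'aly and P\'alv\"olgyi \cite{KP}. We need a version with a linear gap.

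\begin{Prop}\label{prop:max}
There is a $c_1>0$ such that it is NP-hard to approximate $\maxarb(G)$ or $\maxallarb(G)$ within a factor $e^{c_1n}$ on connected simple $4$-regular graphs.
\end{Prop}

\begin{proof}
A \emph{diamond} is a copy of $K_4$ minus an edge, and its \emph{tips} are its two vertices of degree $2$. Given an instance of Theorem~\ref{thm:nae}, we build a piece $H$ as follows. Take one vertex for each triple. For a variable with $j$ occurrences take $j$ diamonds, with tips $u_i$ and $v_i$, and add the edges $v_iu_{i+1}$ for $1\leq i<j$. We call this the \emph{chain} of the variable. Join $v_i$ to the vertex of the triple containing the $i$-th occurrence. Then $H$ has $N=13m$ vertices. Let $G$ be given by Proposition~\ref{prop:wiring}, where $\varepsilon$ is a small constant.

Suppose that we are in the Yes case, and fix an assignment that is non-constant on every triple. For a true variable, orient each diamond acyclically, with $u_i$ as its only source and $v_i$ as its only sink. Orient the other edges at $v_i$ away from $v_i$. For a false variable use the reverse orientation. The vertex of each triple has both an incoming and an outgoing edge, so we get an admissible orientation of $H$. It is acyclic: list the true chains first, then the triples, and then the false chains. Proposition~\ref{prop:wiring} gives
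\begin{equation}\label{eq:yes}
\maxallarb(G)\geq\maxarb(G)\geq2^ne^{-\varepsilon n}.
\end{equation}

Suppose now that we are in the No case, and let $O$ be any orientation of $G$, not necessarily Eulerian. A \emph{defect} is a vertex whose out-degree is not $2$, or a diamond containing a directed cycle.

Consider a chain that contains no defect. Each of its diamonds has a source and a sink. These must be the tips, since the other two vertices have three edges in the diamond. So the two edges of $G$ outside the diamond at one tip both enter that tip, and those at the other tip both leave it. Following the edges $v_iu_{i+1}$, we see that the edges between this chain and the triples either all leave the chain or all enter it.

In a given copy of $H$, declare a variable true if the edge from $v_1$ to its triple leaves $v_1$. If this assignment is constant on a triple, then either the vertex of the triple is a defect, or the chain of one of its variables contains a defect. Each defect accounts for at most $Q$ triples. Hence each copy contains at least $\eta m/Q$ defects, and $O$ has at least $\beta n$ defects, where $\beta=\eta/(13Q)$.

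Let $\kappa=1-4^{-4}$, and fix a root $r$. For $x\in\{0,1,3,4\}$ we have $x\leq 2\kappa e^{(x-2)/2}$. Moreover, $\sum_{v\neq r}(d^+(v)-2)=2-d^+(r)\leq2$. So if $j_1$ vertices other than $r$ are defects, then
$$\prod_{v\neq r}d^+(v)\leq2^{n-1}e\,\kappa^{j_1}.$$
If this product is $0$, then $\arb(O,r)=0$. Otherwise, select a uniformly random outgoing edge at each $v\neq r$, independently. Suppose that $j_2$ of the diamonds avoiding $r$ are defects. In each of them a directed cycle is selected with probability at least $4^{-4}$, and these events are independent. So we get an arborescence with probability at most $\kappa^{j_2}$. As $j_1+j_2\geq\beta n-2$, it follows that $\arb(O,r)\leq2^{n+1}\kappa^{\beta n}$. Therefore
\begin{equation}\label{eq:no}
\maxarb(G)\leq\maxallarb(G)\leq n2^{n+1}\kappa^{\beta n}.
\end{equation}
Recall that $n\geq1/\varepsilon$. So if $\varepsilon$ is small enough, then the bound in \eqref{eq:yes} exceeds the bound in \eqref{eq:no} by a factor of at least $\kappa^{-\beta n/2}$. Any $c_1<\frac{\beta}{4}\log(1/\kappa)$ will do.
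\end{proof}

\subsection{The minimum}

\begin{Prop}\label{prop:min}
There is a $c_2>0$ such that it is NP-hard to approximate $\minarb(G)$ within a factor $e^{c_2n}$ on connected simple $4$-regular graphs.
\end{Prop}

\begin{proof}
Let $\Gamma$ be a connected instance of Theorem~\ref{thm:maxcut} with $p$ vertices. Let $\ell\geq6$ be a constant to be chosen later, and put $\theta=2^{-\ell}$.

For each vertex $x$ of $\Gamma$ take a hexagon $C_x$, with vertices labeled $0,\dots,5$ in cyclic order. Assign distinct pairs from $(0,1),(2,3),(4,5)$ to the edges of $\Gamma$ at $x$, and denote the pair assigned to $e$ by $(a_{x,e},b_{x,e})$. For each edge $e=xy$ add two new paths of length $\ell$, one between $a_{x,e}$ and $a_{y,e}$, and one between $b_{x,e}$ and $b_{y,e}$. We call these paths the \emph{rungs} of $e$. We obtain a piece $H$ with $N\leq6\ell p$ vertices. Put
$$\lambda=\log\frac{64}{63},\qquad\alpha=\frac{32}{63},\qquad \Psi=\lambda p+\frac{\alpha^2\theta^2}{16}\big(|E(\Gamma)|+15\mc(\Gamma)\big).$$
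We claim that
\begin{equation}\label{eq:cut}
\Psi\leq\max_{\sigma\text{ admissible}}\big(-\log z(\sigma)\big)\leq\Psi+108p\theta^3.
\end{equation}

Fix an admissible $\sigma$. Let $A_0$ be the adjacency matrix of the oriented hexagons. Let $A_1$ be the matrix on the same $6p$ vertices which has the entry $1$ at $(u,v)$ if some rung is a directed path from $u$ to $v$, and $0$ otherwise. Expanding both determinants over families of disjoint directed cycles, we see that
$$z(\sigma)=\det\left(I-\tfrac12A_0-\theta A_1\right).$$
Let $R=\sum_{i\geq0}2^{-i}A_0^i=(I-\frac12A_0)^{-1}$ and $X=RA_1$. In an oriented hexagon at most two directed walks of a given length start at any vertex. So the row sums of the non-negative matrices $R$ and $X$ are at most $3$. Also $\tr X=0$, since each rung joins two different hexagons.

A hexagon contributes the factor $63/64$ to $\det(I-\frac12A_0)$ if it is a directed cycle, and the factor $1$ otherwise. Let $j$ be the number of hexagons of the second kind. Expanding $-\log\det(I-\theta X)$ into a power series, we get
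\begin{equation}\label{eq:expansion}
-\log z(\sigma)=\lambda(p-j)+\frac{\theta^2}{2}\tr X^2+\Delta,
\end{equation}
where
$$0\leq\Delta\leq\sum_{i\geq3}\frac{6p(3\theta)^i}{i}\leq108p\theta^3.$$

Since $\Gamma$ is simple, we have $\frac12\tr X^2=\sum_{e\in E(\Gamma)}w_e$, where $w_e$ is as follows. If the rungs of $e$ are directed paths in opposite directions, say from $a_{x,e}$ to $a_{y,e}$ and from $b_{y,e}$ to $b_{x,e}$, then
$$w_e=R(a_{y,e},b_{y,e})\,R(b_{x,e},a_{x,e}).$$
Otherwise $w_e=0$. In all cases $w_e\leq9$.

If $C_x$ is directed in the increasing sense, then $R(a_{x,e},b_{x,e})=\alpha$ and $R(b_{x,e},a_{x,e})=\alpha/16$. In the decreasing sense these two values are exchanged. So if both $C_x$ and $C_y$ are directed, then the maximum of $w_e$ over the orientations of the rungs is $\alpha^2$ if the senses differ, and $\alpha^2/16$ if they agree. The hexagons that are not directed affect at most $3j$ edges of $\Gamma$. Hence
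$$\frac12\tr X^2\leq\frac{\alpha^2}{16}\big(|E(\Gamma)|+15\mc(\Gamma)\big)+27j.$$
As $27\theta^2\leq\lambda$, the upper bound in \eqref{eq:cut} follows from \eqref{eq:expansion}. For the lower bound, direct the hexagons according to a maximum cut, and direct the rungs so as to maximize each $w_e$. This orientation is admissible, so the claim is proved.

Let $G$ be given by Proposition~\ref{prop:wiring}. Parts (i) and (ii) of that proposition and \eqref{eq:cut} give
$$\Big|\frac1b\log\minarb(G)-N\log2+\Psi\Big|\leq108p\theta^3+\varepsilon N.$$
The coefficient of $\mc(\Gamma)$ in $\Psi$ is larger than $\theta^2/5$, and the other terms of $\Psi$ are known. So an approximation of $\minarb(G)$ within a factor $e^{c_2n}$ determines $\mc(\Gamma)$ up to an additive error of at most
$$540\,\theta p+30(c_2+\varepsilon)\ell\theta^{-2}p.$$
If we first choose $\ell$ large and then $\varepsilon$ and $c_2$ small, then this is less than $\gamma p$.
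\end{proof}

\subsection{Higher degrees}
Let $d\geq6$ be even. Delete a matching with $(d-4)/2$ edges from $K_{d+1}$, and join a new vertex $o$ to the $d-4$ ends of this matching. Call the resulting graph $J$. Given a connected simple $4$-regular graph $G$ on $n$ vertices, attach a copy of $J$ to each vertex by identifying that vertex with $o$. We get a connected simple $d$-regular graph $G_d$ with $n_d=(d+2)n\leq\frac43dn$ vertices.

An orientation of $G_d$ is Eulerian if and only if its restrictions to $G$ and to the copies of $J$ are Eulerian. The number of arborescences is multiplicative at cut vertices, so
\begin{equation}\label{eq:pad}
\minarb(G_d)=\minarb(G)\minarb(J)^n,\qquad\maxarb(G_d)=\maxarb(G)\maxarb(J)^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $c=\frac12\min(c_1,c_2)$. For $d=4$ the theorem follows from Propositions~\ref{prop:max} and~\ref{prop:min}, so fix an even $d\geq6$. Quantities depending only on $J$ are then constants. Since $cn_d/d\leq\frac43cn$, the statements on $\minarb$ and $\maxarb$ follow from \eqref{eq:pad}.

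For $\maxallarb$, let $\xi\geq1$ be the maximum of $\arb(O,o)$ over all orientations $O$ of $J$. Consider an orientation of $G_d$ that induces $O$ on $G$, and a vertex $v$ of $G$. There are at most $\xi^n\arb(O,v)$ arborescences rooted at $v$, and equality holds for all $v$ if the copies of $J$ are oriented optimally. Each of the other $d+1$ vertices of the copy at $v$ is the root of at most $\spt(J)\xi^{n-1}\arb(O,v)$ arborescences. Hence
$$1\leq\frac{\maxallarb(G_d)}{\xi^n\maxallarb(G)}\leq1+(d+1)\spt(J).$$
The right-hand side is at most $e^{2cn/3}$ unless $n$ is bounded in terms of $d$, and bounded instances can be solved directly. So an approximation within $e^{cn_d/d}$ for $G_d$ gives one within $e^{2cn}$ for $G$, and Proposition~\ref{prop:max} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The upper bound follows from Theorem~\ref{thm:bounds}, since $t(G)\leq n/\delta$. For the examples, apply Proposition~\ref{prop:wiring} to a triangle $H$, with any $\varepsilon\leq0.002$. The transitive orientation has $z=1$ and the cyclic one has $z=7/8$. Therefore
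$$\frac{\maxarb(G)}{\minarb(G)}\geq\left(\frac87\right)^{n/3}e^{-2\varepsilon n}\geq e^{0.04n}.$$
Letting $\varepsilon\to0$, we get infinitely many $4$-regular examples. For $d\geq6$, \eqref{eq:pad} shows that the ratio for $G_d$ is at least $e^{0.04n}\geq e^{0.03n_d/d}$.
\end{proof}

\section{Concluding remarks and questions}

It was suggested in \cite{BCMTTT} that minimizing orientations have many short directed cycles. Proposition~\ref{prop:wiring} and formula \eqref{eq:expansion} confirm this for the graphs constructed here. They also explain why the principle does not identify the minimizer: arranging many short directed cycles is as hard as finding a large cut.

We have not tried to optimize the constants in Theorem~\ref{thm:bounds}. The directed cycle has $t=n/2$ and $\rho=2^{n-1}/n$, so $84$ cannot be replaced by a number smaller than $2\log2$.

\begin{Prob}
What are the infimum and the supremum of $\log\rho(O)/t(G)$ over all Eulerian orientations of connected simple graphs?
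\end{Prob}

Our reductions produce non-planar graphs. For the minimum this cannot be avoided unless $\mathrm{P}=\mathrm{NP}$, by the theorem of Liu and Xu \cite{LX}. The following question is equivalent to asking for a largest facet of the symmetric edge polytope of a planar bipartite graph.

\begin{Prob}
Is it NP-hard to compute $\maxarb(G)$ for planar Eulerian graphs?
\end{Prob}

Finally, Theorem~\ref{thm:bounds} concerns Eulerian orientations only. So for Problem~\ref{prob:all} we have proved a hardness result, but no matching algorithm.

\begin{Prob}
Can $\maxallarb(G)$ be approximated in polynomial time within a factor $e^{O(n/d)}$ on simple $d$-regular graphs?
\end{Prob}

\end{document}
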